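\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sft}{\mathsf t}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}

\title[Brownian scaling for the annealed charged polymer]{Brownian scaling for the annealed charged polymer above four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
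We study the annealed charged polymer on $\Z^d$, a random walk whose monomers carry i.i.d.\ charges that interact at self-intersections. Berger, den Hollander and Poisat found a critical curve between an extended and a collapsed phase, and conjectured that the extended polymer scales like weakly self-avoiding walk.

We prove this conjecture in the entire extended phase for Gaussian charges in high dimensions, and at small inverse temperature for general aperiodic charges in every dimension $d\ge5$. The partition function is asymptotically a pure exponential, and the path converges to Brownian motion. In both cases this holds up to and including the critical curve.

The interaction is not repulsive, and on the critical curve the collapsed configurations have the same free energy as the extended ones. We make the lace expansion converge by comparing with polymers whose interaction is switched off on an arbitrary set, and by showing that the boundary of such a set has a killing effect.
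\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

In Berger, den Hollander and Poisat~\cite{BdHP}, the annealed version of the charged polymer of Kantor and Kardar~\cite{KK} was shown to have a phase transition on $\Z^d$, $d\ge2$. The two phases were defined through the free energy. For the path in the extended phase, \cite[Section 1.3, item 9]{BdHP} predicts the scaling of weakly self-avoiding walk. To our knowledge, the scaling in this phase has been identified only for $d=1$, by Caravenna, den Hollander, P\'etr\'elis and Poisat~\cite{CdHPP}.

The present paper establishes the prediction in two regimes above four dimensions. Section~\ref{ss:model} introduces the model and Section~\ref{ss:thm} contains the theorems. Section~\ref{ss:disc} compares them with earlier work and explains the method. Section~\ref{ss:out} gives the plan of the paper and the questions left open.

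\subsection{Model and assumptions}\label{ss:model}

Let $S$ be simple random walk on $\Z^d$ started at $0$, with law $P$ and local times $\ell_n(x)=\sum_{i=1}^n\ind_{\{S_i=x\}}$. The charges $(\omega_i)_{i\in\N}$ are i.i.d.\ under $\mathbb P$, with mean $0$, variance $1$ and $M(\theta)=\bbE[e^{\theta\omega_1}]<\infty$ for all $\theta$. At charge bias $\delta>0$ and inverse temperature $\beta>0$, the annealed polymer measure has density proportional to
\[
\exp\bigg(\delta\sum_{i=1}^n\omega_i-\beta\sum_{1\le i,j\le n}\omega_i\omega_j\ind_{\{S_i=S_j\}}\bigg)
\]
with respect to $\mathbb P\times P$. Integrating out the charges gives the path measure
\begin{equation}\label{Pn}
\frac{dP_n}{dP}=\frac1{Z_n}\prod_{x}g(\ell_n(x)),\qquad F=\limsup_{n\to\infty}\frac1n\log Z_n,
\end{equation}
where $Z_n$ is the normalisation and
\begin{equation}\label{g}
g(\ell)=\bbE\big[e^{\delta\Omega_\ell-\beta\Omega_\ell^2}\big],\qquad\Omega_\ell=\omega_1+\dots+\omega_\ell .
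\end{equation}
Thus $F$ is the excess free energy $F^*(\delta,\beta)$ of \cite{BdHP}. We use the following facts from \cite[Section 1.2]{BdHP}. There is a $\beta_c(\delta)\in(0,\infty)$ such that $F>0$ for $\beta<\beta_c(\delta)$, the \emph{extended phase}, and $F=0$ for $\beta\ge\beta_c(\delta)$, the \emph{collapsed phase}. Moreover, $\beta_c(\delta)\sim\frac12\delta^2$ as $\delta\downarrow0$.

We call the polymer \emph{diffusive} if both of the following hold.
\begin{itemize}
\item[(D1)] The sequence $e^{-nF}Z_n$ takes values in $[\frac12,2]$ and converges.
\item[(D2)] There is a $\sigma^2\in(0,\infty)$ such that $n^{-1}E_n\|S_n\|_2^2\to\sigma^2$, and under $P_n$ the process $(n^{-1/2}S_{\lfloor nt\rfloor})_{0\le t\le1}$ converges in distribution to Brownian motion with covariance matrix $(\sigma^2/d)\,\mathrm{Id}$.
\end{itemize}

We call the charge distribution \emph{aperiodic} if either $\limsup_{|t|\to\infty}|\bbE e^{it\omega_1}|<1$, or $\omega_1$ takes values in some lattice $t\Z$ that is generated by the differences of its possible values. Every distribution with a density is aperiodic, and so is every distribution with support $\{-t,0,t\}$. The distribution with support $\{-1,1\}$ is not.

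\subsection{Main theorems}\label{ss:thm}

The first theorem has no restriction on the charge bias or the temperature.

\begin{theorem}\label{thm:gauss}
There is a $d_0$ such that, for standard normal charges and $d\ge d_0$, the polymer is diffusive for all $\delta>0$ and $0<\beta\le\beta_c(\delta)$.
\end{theorem}

The second theorem treats general charges and goes down to dimension five.

\begin{theorem}\label{thm:five}
Fix $d\ge5$, a charge distribution and $\delta_1<\infty$. There are $\beta_0,c>0$ such that, for $0<\delta\le\delta_1$ and $0<\beta\le\beta_0$, the polymer is diffusive in each of the following cases:\\
{\rm (i)} the charge distribution is aperiodic and $\beta\le\beta_c(\delta)$;\\
{\rm (ii)} the charge distribution is arbitrary and $F\ge e^{-c/\beta}$.
\end{theorem}

For small $\delta$, part (i) covers the whole interval $0<\beta\le\beta_c(\delta)$.

Both results follow from a third theorem, about \eqref{Pn} for a general $g\colon\N_0\to(0,\infty)$ with $g(0)=1$. Put
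\[
r(k)=\frac{g(k+1)}{g(k)},\qquad u_k=\frac{r(k)-r(k+1)}{r(0)},\qquad u=u_0 .
\]
So $r(k)$ is the weight of a step onto a site that has been visited $k$ times. We assume:
\begin{itemize}
\item[(A1)] $u>0$ and $|u_k|\le Lu$ for all $k$.
\item[(A2)] There is a $\tau\in(0,r(0)]$ such that $r(k+1)\le\max\{r(k),\tau\}$ for all $k$.
\item[(A3)] Either $\tau<e^F$, or $\tau=e^F$ and $\sum_ne^{-nF}Z_n=\infty$.
\end{itemize}
Below the level $\tau$ the function $r$ may increase, so the interaction may be attractive.

\begin{theorem}\label{thm:gen}
For each $L\ge1$ there are $d_0(L)<\infty$ and $u_*(d,L)>0$ such that, under {\rm(A1)--(A3)}, the polymer is diffusive in each of the following regimes:\\
{\rm (H)} (high dimension) $d\ge d_0(L)$;\\
{\rm (W)} (weak coupling) $d\ge5$, $u\le u_*(d,L)$ and $|u_k-u|\le Lku^{5/4}$ for all $k$.\\
Moreover, $\sigma^2=1+O(u/d)$ in {\rm(H)} and $\sigma^2=1+O(u)$ in {\rm(W)}.
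\end{theorem}

\subsection{Discussion}\label{ss:disc}

\step{1.} Weakly self-avoiding walk in $d\ge5$ has purely exponential growth and a Brownian limit; see Brydges and Spencer~\cite{BS}, Hara and Slade~\cite{HS}, and \cite[Chapter 6]{MS}. Theorems~\ref{thm:gauss} and~\ref{thm:five} therefore confirm the prediction of \cite{BdHP} in the regimes they cover. For $d\le4$, weakly self-avoiding walk is not expected to live on scale $\sqrt n$.

\step{2.} In terms of the free energy, the critical curve belongs to the collapsed phase. In the interior of that phase the predicted size is $(n/\log n)^{1/(d+2)}$ and $Z_n$ should decay like a stretched exponential \cite{BdHP}, \cite[Chapter 8]{dH}. Our theorems show that on the curve itself the path is still Brownian and $Z_n$ has a positive limit. The critical polymer is also known to be extended for $d=1$ \cite{CdHPP}, and for self-attractive walks pulled by a force (Ioffe and Velenik~\cite{IV}).

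\step{3.} Convergence of the lace expansion usually rests on repulsion: forgetting the past of the walk increases the weight of its future. Ueltschi~\cite{U} and Hammond and Helmuth~\cite{HH} treat self-avoiding walks with a weak attraction, with infinite-range and spread-out steps respectively, by showing that repulsion survives after averaging. Brydges, Helmuth and Holmes~\cite{BHH} expand general functionals of the local times, and their applications use monotonicity in the local time left by the past. For $d=4$, Bauerschmidt, Slade and Wallace~\cite{BSW} handle a small contact attraction by renormalisation.

For the charged polymer $g(\ell)\asymp\ell^{-1/2}$, so $g(2\ell)/g(\ell)^2\to\infty$. At sites with a large local time the attraction dominates, however small $\beta$ is.

\step{4.} Our substitute for repulsion is as follows. By (A2), the future of the walk is dominated by a polymer whose interaction is switched off on some set $A$. On the critical curve both $A=\emptyset$ and $A=\Z^d$ give critical models, so everything depends on the effect of the boundary of $A$. This effect vanishes to first order in $u$. We show that to second order it kills the walk, and that this killing controls the errors for every $A$ (Proposition~\ref{pr:form}). A weighted $\ell^p$ estimate then bounds the two-point function, with no use of translation invariance (Lemma~\ref{lem:an}).

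\step{5.} Several tools are borrowed. The expansion is that of \cite{BS}, derived by telescoping as in van der Hofstad and Holmes~\cite{vdHH}. The bootstrap in position space and the convolution bounds follow \cite{HHS,BHK}. The exponential weight in Lemma~\ref{lem:an} is in the spirit of Davies~\cite{D}. Lemma~\ref{lem:grr} is a discrete form of the inequality of Garsia, Rodemich and Rumsey~\cite{GRR}. Finite-dimensional distributions are treated as in \cite[Section 6.6]{MS}.

\subsection{Outline and open questions}\label{ss:out}

Section~\ref{s:lace} sets up the comparison and the expansion. Sections~\ref{s:diag} and~\ref{s:form} derive estimates from a provisional bound on the two-point function, and Section~\ref{s:two} proves that bound. Section~\ref{s:scal} completes the proof of Theorem~\ref{thm:gen}. Section~\ref{s:site} deduces Theorems~\ref{thm:gauss} and~\ref{thm:five}. Appendix~\ref{app} contains estimates for simple random walk.

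The following questions are not settled here.
\begin{itemize}
\item[(1)] Does Theorem~\ref{thm:five} hold for $\pm1$ charges when $0<F<e^{-c/\beta}$? In that case $r(k)$ can oscillate around $1$, so (A2)--(A3) can fail.
\item[(2)] For which charge distributions is the extended phase diffusive at low temperature?
\item[(3)] Is $F$ analytic in the regions covered by our theorems?
\end{itemize}

\section{Lace expansion with free sites}\label{s:lace}

In Sections~\ref{s:lace}--\ref{s:scal} we assume the hypotheses of Theorem~\ref{thm:gen}.

\subsection{Notation}

Write $|x|$ for the $\ell^1$-norm, $\jb x=1+|x|$ and $B(x,R)=\{y\colon|y-x|\le R\}$. A function on $\Z^d$ is \emph{isotropic} if it is invariant under permutations and sign changes of the coordinates. Let $D(x,y)=D(y-x)$ be the transition kernel of $S$, let $h(x)$ be the probability that $S$ ever visits $x$, with $h(0)=1$, and let
\[
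\cD(\phi)=\tfrac12\sum_{x,y}D(x,y)(\phi(x)-\phi(y))^2 .
\]
To treat both regimes at once we put
\[
\text{(W):}\quad\eps=1,\quad\kappa=u^{1/4},\quad\alpha=\tfrac1{100(d-2)};\qquad\quad
\text{(H):}\quad\eps=\kappa=\tfrac1d,\quad\alpha=\tfrac1{100}.
\]
We always take $\kappa$ sufficiently small. Constants $c,C$ depend only on $L$ in (H), and only on $d$ and $L$ in (W). Define
\[
\bar u=\eps u\le\kappa,\qquad\rho=h^{1-\alpha},\qquad H=\sum_{n=1}^5D^n+D^6*\rho .
\]
The properties of $h,\rho,H$ that we use are listed in Lemma~\ref{lem:rw}. In (W) we have $\rho(x)\asymp\jb x^{-b}$ with $b=d-2.01$.

By (A2), $r(k)\le r(0)$ for all $k$. Walks that step only in the positive coordinate directions are self-avoiding. Hence
\begin{equation}\label{Fb}
\tfrac12r(0)\le e^F\le r(0).
\end{equation}

\subsection{Free sites}

Let $\chi(z)=\sum_{n\ge1}z^nZ_n$, with radius of convergence $z_c=e^{-F}$. A pair $z>0$, $\nu\in(0,1]$ is \emph{admissible} if
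\[
(1+\nu)z\tau\le1\qquad\text{and}\qquad\nu\chi(z)\le1 .
\]
Given such a pair, a damping $\mu\in[0,1]$ and a set $A\subset\Z^d$ of \emph{free sites}, define
\[
w_x(k)=\begin{cases}e^{-\mu}z\,r(k),&x\notin A,\\ e^{-\mu}(1+\nu)^{-1},&x\in A.\end{cases}
\]
By \eqref{Fb}, $w_x(k)\le2$. For a nearest-neighbour path $\gamma=(\gamma_0,\dots,\gamma_n)$, let $\ell(x)$ be its number of visits to $x$, and put
\[
w_{s,t}=w_{\gamma_t}\big(\#\{s\le i<t\colon\gamma_i=\gamma_t\}\big),\qquad
K^A(\gamma)=\prod_{t=0}^nw_{0,t}=\prod_x\prod_{k<\ell(x)}w_x(k).
\]
The two-point function is $G^A(x,y)=\sum_{\gamma\colon x\to y}(2d)^{-n}K^A(\gamma)$. It is symmetric, and $\sum_yG^\emptyset(0,y)=\chi(z)$ when $\mu=0$. We often drop the superscript $A$.

\begin{lemma}\label{lem:back}
For $m\colon\Z^d\to\N_0$, let $A'=A\cup\{x\colon r(m(x))\le\tau\}$. Then, for every $\gamma$,
\[
\prod_x\prod_{k<\ell(x)}w_x(m(x)+k)\le K^{A'}(\gamma).
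\]
\end{lemma}

\begin{proof}
Fix $x\notin A$ and write $m=m(x)$, $\ell=\ell(x)$. By (A2), $\max\{r,\tau\}$ is non-increasing. If $r(m)\le\tau$, then $zr(m+k)\le z\tau\le(1+\nu)^{-1}$ for all $k$. If $r(m)>\tau$, then $r(j+\ell)\le r(j)$ for all $j<m$. The product over $j$ gives $g(m+\ell)/g(m)\le g(\ell)$.
\end{proof}

Let $K_0,c_0$ be the constants of Lemma~\ref{lem:an}, whose proof uses only the appendix, and put $\lambda=c_0\sqrt{\nu+\mu}$. Our goal is the bound
\begin{equation}\label{strong}
G^A(x,y)\le K_0\,\rho(y-x)\,e^{-\lambda|y-x|}\qquad\forall\,A,\mu,x,y.
\end{equation}
We will show that it follows from the weaker bound
\begin{equation}\label{weak}
G^A(x,y)\le2K_0\,\rho(y-x)\,e^{-\lambda|y-x|/2}\qquad\forall\,A,\mu,x,y.
\end{equation}

\subsection{The expansion}

Let $U_{s,t}=w_{s,t}-w_{s+1,t}$ for $s<t$. This vanishes unless $\gamma_s=\gamma_t\notin A$. In that case it equals $-e^{-\mu}zr(0)u_k$, with $k$ the number of visits to $\gamma_t$ strictly between $s$ and $t$. In particular, $|U_{s,t}|\le2Lu\ind_{\{\gamma_s=\gamma_t\}}$.

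An \emph{$N$-lace}, $N\ge1$, is a path $\gamma$ together with times $0=t_0<t_1<\dots<t_N=n$ and $s_j\in[\sigma_j,\sigma_{j+1})$, $1\le j\le N$, where $\sigma_1=0$, $\sigma_2=1$ and $\sigma_j=t_{j-2}$ for $j\ge3$. Its weight is
\[
J=J^A=\frac{(2d)^{-n}}{w_{n,n}}\prod_{j=1}^N\Big(U_{s_j,t_j}\prod_{t_{j-1}<t<t_j}w_{\sigma_j,t}\Big).
\]
We write $\sum^N_{x\to x'}$ for the sum over $N$-laces from $x$ to $x'$. When $N$ or $x'$ is omitted, it is summed over as well. Define
\[
\Pi(x,x')=\sum_{x\to x'}J,\qquad\Gamma(x,x')=\frac{\ind_{\{x=x'\}}}{w_x(0)}-D(x,x')-\Pi(x,x'),\qquad v(x)=\sum_{x'}\Gamma(x,x').
\]
We think of $v(x)$ as an effective killing rate at $x$.

For $\sigma\le\sigma'\le a+1$ we have the telescoping identity
\[
\prod_{a<t\le n}w_{\sigma,t}=\prod_{a<t\le n}w_{\sigma',t}
+\sum_{a<a'\le n}\Big(\prod_{a<t<a'}w_{\sigma,t}\Big)\Big(\sum_{\sigma\le s<\sigma'}U_{s,a'}\Big)\prod_{a'<t\le n}w_{\sigma',t}.
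\]
Apply it with $(a,\sigma,\sigma')=(t_{j-1},\sigma_j,\sigma_{j+1})$ for $j=1,2,\dots$, each time to the last product, and call the summation variable $t_j$. With $K=1$ for the empty path, this gives
\begin{equation}\label{exp}
\frac{K(\gamma)}{w_{0,0}}=K(\gamma[1,n])+\sum_{t=1}^n\ \sum_{\text{laces on }\gamma[0,t]}(2d)^tJ\,K(\gamma[t,n]).
\end{equation}
Summing over $\gamma$ yields $\Gamma G=\mathrm{Id}$, as formal power series in a variable that counts steps. The series $G$ is symmetric and has an invertible constant term. Hence $\Gamma$ and $\Pi$ are symmetric and $G\Gamma=\mathrm{Id}$. Under \eqref{weak}, these series converge absolutely by the next section.

\section{Diagrammatic estimates}\label{s:diag}

In this section and the next we assume that $(z,\nu)$ is admissible, that $zr(0)\ge\frac12$ and that \eqref{weak} holds.

\subsection{Segments}

A \emph{segment} is a piece $\gamma[s,t]$ in which each step $i\in(s,t]$ has weight $w_{\sigma,i}/2d$, for some fixed $\sigma\le s+1$. We allow the factor $w_{\sigma,t}$ to be omitted. Whatever the past $\gamma[0,s]$, the segments from $p$ to $q$ with at least one step have total weight at most
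\begin{equation}\label{seg}
CH(q-p)\,e^{-\lambda|q-p|/2}.
\end{equation}
For those with at least six steps, $H$ can be replaced by $D^6*\rho$. Indeed, bound the first six weights by $2$. By Lemma~\ref{lem:back}, the sum over the remaining steps is at most $\mathrm{Id}+D+DG^{A'}+DG^{A'}D$ for some $A'$. Now use \eqref{weak} and $D*\rho\le\rho$.

If $J\ne0$, then $x_j:=\gamma_{t_j}=\gamma_{s_j}$ for $j\ge1$, and $x_0:=\gamma_0=x_1$. The times $s_j,t_j$ cut $\gamma$ into $2N-1$ segments, called \emph{lines}:
\begin{equation}\label{lines}
x_{j-1}\to x_{j+1}\quad\text{and}\quad x_{j+1}\to x_j\quad(1\le j<N),\qquad x_{N-1}\to x_N .
\end{equation}
Only lines of the first type can have no steps. To handle a factor such as $\ell(y)$ or $n+1$, we write it as a sum over a \emph{marked} time and cut there too. We then fix the endpoints of all segments and sum over the segments from last to first, using \eqref{seg}. For a bounded number of marks, the factors $U$, the constants and the choice of the marked lines contribute $(Cu)^N$.

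\subsection{Bounds in both regimes}

A \emph{return} is a time $t$ with $\gamma_t\in\{\gamma_0,\dots,\gamma_{t-1}\}$. For a loop $\gamma$ with $n\ge2$, put $J_0=u(2d)^{-n}K(\gamma[1,n-1])$.

\begin{lemma}\label{lem:diag}
There are isotropic functions $\pi,\sft$ and a kernel $T(x,x',y)\ge\ind_{\{x=x'=y\}}$ such that the following hold for all $A$ and $\mu$.\\
{\rm (a)} $|\Pi(x,x')|\le\pi(x'-x)e^{-3\lambda|x'-x|/2}$ for $x\ne x'$. Here $\pi=Cu\rho^3$ in {\rm(W)}, and $\sum_x\pi(x)|x|^2/h(x)\le Cd^{-\alpha}$ in {\rm(H)}.\\
{\rm (b)} For $N\ge1$ and $j\in\{1,2,3\}$,
\begin{equation}\label{Tb}
\sum\nolimits^N_{x\to x'}|J|\,\ell(x)\ell(y)^2\,\ind_{\{\text{at least $j$ returns}\}}\le(Cu)^N\eps^{N\vee j}\,T(x,x',y).
\end{equation}
For $N=1$ the same holds with $J_0$ in place of $J$. Moreover,
\begin{equation}\label{tb}
\sum_{x'}T(x,x',y)+\frac1\eps\sum_{p,q}H(p-x)T(p,q,y)H(q-x)\le\sft(y-x).
\end{equation}
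Here $\sft=C\rho^2$ in {\rm(W)}, and $\sum_x\jb x^2\sft(x)\le C$ in {\rm(H)}.\\
{\rm (c)} $\sum_{x\to}|J|\,(n+|\gamma_n-x|^2)\le C\bar u$. In {\rm(H)} also $\sum_{x\to}|J|\,n^6\le C\bar u$.
\end{lemma}

\begin{proof}
For $N\ge2$, the lines \eqref{lines} form three edge-disjoint paths from $x$ to $x'$: one through all the $x_j$, one through those with $j$ even, and one through those with $j$ odd. This gives the exponential factor in (a). Since $J_0/u$ is the weight of a single segment, $J_0$ needs no separate treatment.

\step{1.\ Regime (W).} Bound each segment by $C\rho$. By Cauchy--Schwarz and $\rho^2*\rho^2\le C\rho^2$,
\begin{equation}\label{contr}
\sum_w\rho(w-p)^2\rho(w-q)\rho(w-q')\le C\rho(p-q)\rho(p-q').
\end{equation}
For $N\ge3$, the graph \eqref{lines} has the double edges $x_1x_2$ and $x_{N-1}x_N$. Summing over $x_2$, or over $x_{N-1}$, with \eqref{contr} turns it into the graph for $N-1$. The graph for $N=2$ is a triple edge. This proves (a).

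Now suppose that one line is cut, with its two loose ends attached to fixed points $y,y'$. At every stage one of the two double edges is intact, so the reduction still works. The resulting bound, valid also for $N=1$, is
\begin{equation}\label{cut}
C^N\rho(x'-x)^2\big[\rho(y-x)\rho(y'-x')+\rho(y'-x)\rho(y-x')\big].
\end{equation}
Further marks at fixed points can be deleted, because $\rho(y-p)\rho(q-y)\le\rho(q-p)$. Hence \eqref{Tb} holds with $T=\rho(x'-x)^2\rho(y-x)\rho(y-x')$. The first sum in \eqref{tb} is bounded using $\rho^2*\rho\le C\rho$. By Young's inequality, the second is at most $C\sum_p\rho(p-x)^2\rho(y-p)^2\le C\rho(y-x)^2$. Part (c) follows from these bounds, since $n+1=\sum_y\ell(y)$, $2b>d$ and $3b>d+2$.

\step{2.\ Regime (H), parts (b) and (c).} Place at most six marks and sum over their positions. The block $\gamma[t_{j-1},t_j]$ consists of at most eight segments, has at least one step, and ends at a point determined by the earlier blocks. By Lemma~\ref{lem:rw}(iii) it contributes at most $C/d$. Summing over the blocks from last to first gives $(Cu/d)^N$. This proves (c).

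Suppose that $N<j\le3$ and that there are at least $j$ returns. If $n>45$, then some segment has at least six steps, and its block contributes at most $Cd^{-3}$ by Lemma~\ref{lem:rw}(iii). If $n\le45$, then $|J|\le Cu^N(2d)^{-n}$, and simple random walk has $j$ returns with probability at most $Cd^{-j}$.

Let $T_{N,j}(x,x',y)$ be the supremum over $A,\mu$ of the left-hand side of \eqref{Tb}, including $J_0$ when $N=1$. It is invariant under the automorphisms of $\Z^d$. The segment bounds do not depend on $A,\mu$, and $\ell(x)\ell(y)\jb{y-x}^2\le(n+1)^4$. So we have shown that
\[
\sum_{x',y}\jb{y-x}^2\,T_{N,j}(x,x',y)\le(C_1u)^N\eps^{N\vee j}.
\]
Put $T=\ind_{\{x=x'=y\}}+\sum_{N,j}(2C_1u)^{-N}\eps^{-(N\vee j)}T_{N,j}$, and define $\sft$ by equality in \eqref{tb}. Since $\jb{y-x}\le\jb{y-p}\jb{p-x}$, Young's inequality gives
\[
\sum_y\jb y^2\sft(y)\le C+Cd\,\|\jb\cdot^2H\|_2\,\|H\|_2\le C.
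\]

\step{3.\ Regime (H), part (a).} Let $\pi$ be the sum over $N\ge2$ of the diagrams obtained from \eqref{seg}, without the exponential factors. We have $|x|^2/h(x)\le Ch(x)^{-1-\alpha}$. As $1/h$ is submultiplicative, this weight can be spread over the three paths, so that each line is multiplied by $h^{-(1+\alpha)/3}$. Each line is then at most $Ch^{3/5}$. Because $H\le C\min\{\rho,1/d\}$, the lines $x_{j+1}\to x_j$ are at most $Cd^{-\alpha}h^{3/5}$. Sum over $x_N,\dots,x_2$ in this order. By Cauchy--Schwarz, each sum gives $Cd^{-\alpha}\|h^{3/5}\|_2^2\le Cd^{-\alpha}$.
\end{proof}

\subsection{Long laces at weak coupling}

For $d=5,6$ the function $\rho^2$ has no second moment, so we need two more bounds. Let $\osc_\gamma\phi=\max_{s,t}|\phi(\gamma_t)-\phi(\gamma_s)|$.

\begin{lemma}\label{lem:long}
In {\rm(W)}, for $\mu=0$, $R=\lfloor u^{-2}\rfloor$ and all $\phi$ and $y$,
\begin{gather}
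\sum_x\sup_A\sum_{x\to}|J^A|\,(\osc_\gamma\phi)^2\le Cu\,\cD(\phi),\label{osc}\\
\sum_x\sup_A\sum_{x\to}|J^A|\,\ell(y)\,\ind_{\{\gamma\not\subset B(x,R)\}}\le Cu^{9/4}.\label{far}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:grr},
\[
(\osc_\gamma\phi)^2\le CN\sum(t-s)^{-7/4}(\phi(\gamma_t)-\phi(\gamma_s))^2,
\]
where the sum is over $s<t$ on the same line. Mark $s$ and $t$, at positions $y$ and $y'$. We have $(t-s)^{-7/4}\le C\int_0^1\mu^{3/4}e^{-\mu(t-s)}d\mu$. So \eqref{seg}, applied with damping $\mu$, bounds the weighted segment from $y$ to $y'$ by $C\jb{y-y'}^{-b-7/2}$. The rest of the diagram is bounded by \eqref{cut}, whose sum over $x,x'$ is at most $C^N\jb{y-y'}^{d-2b}$. The left-hand side of \eqref{osc} is therefore at most
\[
Cu\sum_e\jb e^{d-3b-7/2}\sum_y(\phi(y+e)-\phi(y))^2\le Cu\,\cD(\phi)\sum_e\jb e^{d-3b-3/2}.
\]
The last sum is finite for $d\ge5$.

For \eqref{far}, let $R_1=u^{-4/3}$. By Lemma~\ref{lem:diag}(b), the terms with $|x-y|>R_1$ contribute at most $CuR_1^{d-2b}$. In the other terms, mark a visit to $y$ and a visit to some $y'$ with $|y'-x|=R$. The resulting diagram is translation invariant, so we may fix $x$ and sum over $y\in B(x,R_1)$ instead. By \eqref{3G}, this removes the mark $y$ at a cost $CR_1^{d-b}$. The sum over $y'$ then gives $CuR^{d-1-2b}$. Since $d-b=2.01$ and $2b-d\ge0.98$, both $R_1^{d-2b}$ and $R_1^{d-b}R^{d-1-2b}$ are $O(u^{5/4})$.
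\end{proof}

\section{The effective killing rate}\label{s:form}

We bound $v^A$ from below as a quadratic form, uniformly in $A$.

\begin{proposition}\label{pr:form}
For all $A$, $\mu$ and $\phi\in\ell^2(\Z^d)$,
\[
\sum_xv^A(x)\phi(x)^2\ge\tfrac13(\nu+\mu)\|\phi\|_2^2-C\kappa^{1/2}\cD(\phi).
\]
\end{proposition}

Section~\ref{ss:one} computes the effect of freeing a single site, and Section~\ref{ss:sum} adds up these effects. Until the last step we take $\mu=0$.

The function $v^\emptyset$ is a constant $\bar v$, and $\Gamma G=\mathrm{Id}$ gives $\bar v=1/\chi(z)\ge\nu$. By Lemma~\ref{lem:diag}(c), $\bar v=1/(zr(0))-1+O(\bar u)$. Consequently,
\begin{equation}\label{fug}
\big|\log[(1+\nu)zr(0)]\big|\le C(\bar v+\bar u).
\end{equation}
For $x\in A$ we have $\Pi^A(x,\cdot)=0$, and hence $v^A(x)=\nu$.

\subsection{Freeing one site}\label{ss:one}

\begin{lemma}\label{lem:one}
Let $A$ be finite, $y\notin A$, $A'=A\cup\{y\}$ and $x\notin A'$. Then
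\[
v^{A'}(x)-v^A(x)\ge\tfrac14u^2D(x,y)^3-C(\kappa\bar u^2+\bar u\bar v)\,\sft(y-x).
\]
\end{lemma}

\begin{proof}
There are four steps.

\step{1.\ Comparison of weights.} If $y$ is one of the $x_j$, then $J^{A'}=0$. Otherwise $J^A$ and $J^{A'}$ differ only in $\ell(y)$ factors, which change from $zr(k)$, $k<\ell(y)$, to $(1+\nu)^{-1}$. In that case
\begin{equation}\label{cmp}
|J^A-J^{A'}|\le C\big(|J^A|+|J^{A'}|\big)\,\ell(y)^2\big(\bar v+\bar u+u\ind_{\{\ell(y)\ge2\}}\big).
\end{equation}
This is trivial if $\ell(y)\ge2$ and $Lu\ell(y)>\frac12$. In the remaining cases it follows from \eqref{fug} and $|\log(r(k)/r(0))|\le2Luk$. The same bound holds for $J_0$. If $\ell(y)\ge2$, then there is a return at $y$, in addition to the returns $t_1,\dots,t_N$.

\step{2.\ Change of $\Gamma$ and $G$.} Let $(p,q)\ne(y,y)$ and apply \eqref{Tb} to the laces from $p$ to $q$. Those with $N\ge2$ contribute $O(\bar u^2)T(p,q,y)$. For $N=1$ use \eqref{cmp}. We get
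\begin{equation}\label{dG}
|\Gamma^A-\Gamma^{A'}|(p,q)\le C\bar u(\bar v+\bar u)\,T(p,q,y).
\end{equation}
Sum this over $q$, and build a finite set one site at a time. Since $\sft$ is summable, we find $|v^A(p)-\bar v|\le C\bar u(\bar v+\bar u)$ for every finite $A$ and $p\notin A$.

The row sum of $\Gamma^A-\Gamma^{A'}$ at $y$ is therefore $v^A(y)-\nu=O(\bar v+\bar u^2)$. This is where the first order in $u$ cancels. Together with \eqref{dG}, it shows that $|\Gamma^A-\Gamma^{A'}|(p,q)\le C(\bar v+\bar u^2)T(p,q,y)$ for all $p,q$. The identity $G^{A'}-G^A=G^A(\Gamma^A-\Gamma^{A'})G^{A'}$, with \eqref{seg} and \eqref{tb}, now gives
\begin{equation}\label{res}
u\,\big|[D(G^{A'}-G^A)D](x,x)\big|\le C\bar u(\bar v+\bar u^2)\,\sft(y-x).
\end{equation}

\step{3.\ Laces with $N=1$.} We have $v^{A'}(x)-v^A(x)=\sum_{x\to}(J^A-J^{A'})$. For a loop at $x$ with $k$ intermediate visits to $x$,
\[
J=-(1+e_k)J_0,\qquad 1+e_k=\frac{u_k\,r(k)}{u\,r(0)} .
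\]
The sum of $J_0$ over these loops is $u(DGD)(x,x)$, whose change is bounded in \eqref{res}. In (W) we have $|e_k|\le C\kappa\ell(x)$. In (H) we have $|e_k|\le C\ind_{\{k\ge1\}}$, and $k\ge1$ forces an additional return. In both regimes, \eqref{cmp} and \eqref{Tb} give
\[
\sum|e_k|\,|J_0^A-J_0^{A'}|\le C\kappa\bar u(\bar v+\bar u)\,\sft(y-x).
\]

\step{4.\ Laces with $N\ge2$.} Only laces that visit $y$ change. Those with $N\ge3$ contribute $O(\bar u^3)\sft(y-x)$. By \eqref{cmp}, those with $N=2$ and $x_2\ne y$ contribute $O(\bar u^2(\bar v+\bar u))\sft(y-x)$.

There remains $\sum^2_{x\to y}J^A$. Here $J^A\ge0$ unless one of the two factors $U$ involves a negative $u_k$. In (W) this requires $\ell(x)\ell(y)\ge1/(L\kappa)$, and in (H) it requires a third return. By \eqref{Tb}, the negative terms total $O(\kappa\bar u^2)\sft(y-x)$. Finally, if $x$ and $y$ are neighbours, then the path $(x,y,x,y)$ with $s_2=1$, $t_1=2$ has weight $(2d)^{-3}(zr(0)u)^2\ge\frac14u^2D(x,y)^3$. Since $\bar u\le\kappa$, the lemma follows.
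\end{proof}

\subsection{Proof of Proposition~\ref{pr:form}}\label{ss:sum}

Put
\[
\cB(\phi)=\sum_{x\notin A,\,y\in A}D(x,y)\phi(x)^2 .
\]

\step{1.\ A Poincar\'e inequality.} For every isotropic $k\ge0$,
\begin{equation}\label{poin}
\sum_{x\notin A,\,y\in A}k(y-x)\phi(x)^2\le2\cB(\phi)\sum_ek(e)|e|+4\cD(\phi)\sum_ek(e)|e|^2 .
\end{equation}
To see this, fix for each $e$ a shortest path from $0$ to $e$, and let $(y_i)$ be its translate by $x$. If $x\notin A$ and $x+e\in A$, then
\[
\phi(x)^2\le2\sum_i\phi(y_i)^2\ind_{\{y_i\notin A,\,y_{i+1}\in A\}}+2|e|\sum_i(\phi(y_{i+1})-\phi(y_i))^2.
\]
Multiply by $k(e)$ and sum over $x$ and $e$. By isotropy, the $2d$ directions receive equal weight, which gives \eqref{poin}.

\step{2.\ Nearby free sites.} For $x\notin A$ and $R\ge1$, let $A_x=A\cap B(x,R)$. Apply Lemma~\ref{lem:one} to each site of $A_x$ in turn. The terms $\bar u\bar v\,\sft$ add up to at most $\bar v/2$. By \eqref{poin},
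\begin{equation}\label{near}
\sum_{x\notin A}\big(v^{A_x}(x)-\tfrac12\bar v\big)\phi(x)^2\ge\frac{u^2}{16d^2}\cB(\phi)-C\kappa\bar u^2\sum_{|e|\le R}\sft(e)\big(|e|\,\cB(\phi)+|e|^2\cD(\phi)\big).
\end{equation}
In (H) the last term is at most $Cu^2d^{-3}(\cB+\cD)$ for every $R$. In (W), with $R=\lfloor u^{-2}\rfloor$, it is at most
\[
Cu^{9/4}(R^{0.02}\cB+R^{1.02}\cD)\le Cu^{2.21}\cB+Cu^{0.21}\cD .
\]

\step{3.\ Distant free sites.} The difference $|v^A(x)-v^{A_x}(x)|$ is at most the sum of $|J^A|+|J^{A_x}|$ over the laces from $x$ that visit $A\setminus A_x$. In (H) this tends to zero as $R\to\infty$, uniformly in $x$, by Lemma~\ref{lem:diag}(b).

In (W), such a lace leaves $B(x,R)$ and visits the set $\partial A$ of sites outside $A$ that have a neighbour in $A$. Hence $\phi(x)^2\le2(\osc_\gamma\phi)^2+2\sum_{y\in\partial A}\ell(y)\phi(y)^2$, and Lemma~\ref{lem:long} gives
\[
\sum_{x\notin A}|v^A(x)-v^{A_x}(x)|\,\phi(x)^2\le Cu\,\cD(\phi)+Cu^{9/4}\cB(\phi).
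\]
In both regimes the first term on the right of \eqref{near} absorbs all the other multiples of $\cB(\phi)$. Since $\bar v\ge\nu$ and $v^A=\nu$ on $A$, this proves the claim for $\mu=0$.

\step{4.\ Damping.} Damping multiplies $1/w_x(0)$ by $e^\mu$ and $J$ by $e^{-\mu(n-1)}$. By Lemma~\ref{lem:diag}(c), it increases $v^A(x)$ by at least $(\frac12-C\bar u)\mu\ge\mu/3$. \qed

\section{Bounds on the two-point function}\label{s:two}

Section~\ref{ss:an} turns a quadratic form bound into a pointwise bound. Section~\ref{ss:boot} closes the bootstrap.

\subsection{A weighted energy estimate}\label{ss:an}

\begin{lemma}\label{lem:an}
There are constants $K_0\ge1$, $c_0\in(0,1]$ and $\eta>0$ with the following property. Let $m\in(0,2]$ and $\lambda=c_0\sqrt m$. Let $\Pi$ be a symmetric kernel with $|\Pi(x,y)|\le\pi(y-x)e^{-3\lambda|y-x|/2}$ for $x\ne y$, where $\pi$ is isotropic and
\[
\pi\le\eta\rho^3\ \text{ in {\rm(W)}},\qquad\sum_x\pi(x)|x|^2/h(x)\le\eta\ \text{ in {\rm(H)}}.
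\]
Let $v$ be bounded, with $\sum v\phi^2\ge\frac m3\|\phi\|_2^2-\eta\cD(\phi)$ for all $\phi\in\ell^2$. If $G\ge0$ decays exponentially and
\begin{equation}\label{eq}
G(x)-DG(x)+\sum_y\Pi(x,y)(G(x)-G(y))+v(x)G(x)=\ind_{\{x=0\}},
\end{equation}
then $G(x)\le K_0\,\rho(x)\,e^{-\lambda|x|}$.
\end{lemma}

\begin{proof}
Let $p=2/\alpha$, $a=1-1/p$, $\varrho=h^a$ and $\psi(x)=\lambda\min\{|x|,R\}$, with $R$ arbitrary. Put
\[
f=e^\psi G/\varrho,\qquad V=f^{p/2},\qquad\phi=\sqrt\varrho\,V,\qquad\Theta=e^\psi f^{p-1},
\]
so that $\Theta G=\phi^2$. We multiply \eqref{eq} by $\Theta$ and sum over $x$. All sums converge, because $f$ decays exponentially.

For a pair of sites $x,y$, let $\nabla$ denote the difference of the two values of a function, and let a bar denote their maximum. Define
\[
\fd(x,y)=\bar\varrho\,(\nabla V)^2+(\nabla\phi)^2,\qquad\cN=\sum_{x,y}D(x,y)\fd(x,y)\ge\cD(\phi).
\]
The product rule gives
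\begin{equation}\label{prod}
\fd\asymp\bar\varrho\,(\nabla V)^2+\bar V^2(\nabla\sqrt\varrho)^2,\qquad\bar\varrho\,\bar V^2\le C(\phi(x)^2+\fd).
\end{equation}

\step{1.\ The nearest-neighbour term.} For $s,t\ge0$, the weighted inequality of arithmetic and geometric means gives
\[
s^{p-1}t\le as^p+\tfrac1pt^p-\tfrac1p(s^{p/2}-t^{p/2})^2,\qquad1-t^a\ge a(1-t)+\tfrac1p(1-t^{a/2})^2 .
\]
The second inequality and $Dh\le h$ imply $(\varrho-D\varrho)(x)\ge\frac1p\sum_yD(x,y)(\nabla\sqrt\varrho)^2$. The first then implies
\[
\sum_xf^{p-1}\big(\varrho f-D(\varrho f)\big)\ge a\sum_xV^2(\varrho-D\varrho)+\tfrac1p\sum_{x,y}D(x,y)\varrho(y)(\nabla V)^2\ge c_1\cN .
\]
The sum $\sum\Theta(G-DG)$ differs from the left-hand side by
\[
\sum_{x,y}D(x,y)\big(e^{\psi(x)-\psi(y)}-1\big)f(x)^{p-1}\varrho(y)f(y).
\]
We have $|f(x)^{p-1}f(y)-f(y)^{p-1}f(x)|\le2\bar V|\nabla V|$. So the two orientations of an edge together contribute at most $CD(x,y)[\lambda^2\bar\varrho\bar V^2+\lambda(\bar\varrho\bar V^2\fd)^{1/2}]$. For $c_0$ small, \eqref{prod} yields
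\[
\sum\Theta\,(G-DG)\ge\tfrac12c_1\cN-C\lambda^2\|\phi\|_2^2 .
\]

\step{2.\ The term with $\Pi$.} By symmetry it equals $\frac12\sum_{x,y}\Pi(x,y)\nabla\Theta\,\nabla G$. With $n=|x-y|$,
\[
|\nabla\Theta|\le e^{\bar\psi}\bar f^{p-1}\Big(\lambda n+2\frac{|\nabla V|}{\bar V}\Big),\qquad
|\nabla G|\le e^{\lambda n-\bar\psi}\bar\varrho\bar f\Big(\lambda n+\frac{|\nabla\varrho|}{\bar\varrho}+\frac{|\nabla V|}{\bar V}\Big).
\]
By \eqref{prod}, $|\nabla\Theta\,\nabla G|\le Ce^{3\lambda n/2}(\lambda^2n^2\phi(x)^2+\fd)$. So the term is at most $C\eta(\lambda^2\|\phi\|_2^2+\cN)$ in absolute value, once we show that
\begin{equation}\label{pid}
\sum_{x,y}\pi(y-x)\fd(x,y)\le C\eta\,\cN .
\end{equation}
Along a shortest path $(y_i)$ from $x$ to $y$ we have $\varrho(y_i)\ge h(y-x)\bar\varrho$, by Lemma~\ref{lem:rw}(i). Hence
\[
\fd(x,y)\le\frac n{h(y-x)}\sum_i\fd(y_i,y_{i+1}).
\]
In (H), summing as in the proof of \eqref{poin} gives \eqref{pid}.

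In (W), assume by symmetry that $|x|\le|y|$. If $n\le|y|/2$, then $\varrho$ varies by a bounded factor along the path, so the same argument works with $C$ in place of $1/h(y-x)$. If $n>|y|/2$, then
\[
\pi(y-x)\fd(x,y)\le C\eta\jb y^{-3b}\varrho(x)\big(V(x)^2+V(y)^2\big).
\]
Since $3b>d+2$ and $\sum_{|x|\le|y|}\varrho(x)\le C\jb y^d\varrho(y)$, these pairs contribute at most $C\eta\sum_x\jb x^{-2}\phi(x)^2$. Hardy's inequality completes the proof of \eqref{pid}.

\step{3.\ Conclusion.} For $c_0$ and $\eta$ small, Steps 1--2 and the assumption on $v$ give $\frac14c_1\cN\le\Theta(0)=\phi(0)^{2a}$. Since $\|\phi\|_\infty^2\le C\cN$ and $a<1$, it follows that $\|\phi\|_\infty\le C$. Therefore
\[
G=e^{-\psi}h^{a^2}\phi^{2/p}\le K_0\,e^{-\psi}\rho .
\]
Let $R\to\infty$.
\end{proof}

\subsection{The bootstrap}\label{ss:boot}

\begin{proposition}\label{pr:boot}
If $(z_*,\nu)$ is admissible, then \eqref{strong} holds for all $z\le z_*$, and $\chi(z)<\infty$ for some $z>z_*$.
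\end{proposition}

\begin{proof}
Keep $\nu$ fixed. For $z\le z_0=1/((1+\nu)r(0))$ we have $G^A\le G^{\Z^d}$. Then \eqref{strong} follows from Lemma~\ref{lem:an} with $\Pi=0$ and $v=(1+\nu)e^\mu-1$.

For $z_0\le z\le z_*$, the bound \eqref{weak} implies \eqref{strong}. Indeed, up to a translation, each column of $\Gamma G=\mathrm{Id}$ is the equation \eqref{eq}. Lemma~\ref{lem:diag}(a) and Proposition~\ref{pr:form} supply the hypotheses of Lemma~\ref{lem:an} with $m=\nu+\mu$.

Suppose next that \eqref{strong} holds at some $z\le z_*$. Replacing $z$ by $(1+\zeta)z$ multiplies $K^A(\gamma)$ by at most $(1+\zeta)^{n+1}$. Expand this factor as a sum over sets of marked times, cut at those times and use Lemma~\ref{lem:back}. The increase of $G^A(x,y)$ is at most
\[
\sum_{k\ge1}\zeta^k\big(C\rho\,e^{-\lambda|\cdot|}\big)^{*(k+1)}(y-x)\le e^{-3\lambda|y-x|/4}\sum_{k\ge1}\zeta^kC_{d,\nu}^{k+1},
\]
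because $\lambda\ge c_0\sqrt\nu$. So \eqref{weak} holds at $(1+\zeta)z$ for all small $\zeta>0$.

The set of $z\le z_*$ at which \eqref{strong} holds is thus non-empty and relatively open. It is closed by monotone convergence, so it equals $(0,z_*]$. The previous paragraph, applied at $z_*$, gives the second claim.
\end{proof}

\section{Scaling limit}\label{s:scal}

In this section we complete the proof of Theorem~\ref{thm:gen}, in four steps.

\step{1.\ A renewal equation at $z_c$.} We have $\chi(z_c)=\infty$. Otherwise (A3) would make $(z_c,\nu)$ admissible for small $\nu$, and Proposition~\ref{pr:boot} would contradict the definition of $z_c$.

Every $z<z_c$ is admissible with a small $\nu$. Letting $z\uparrow z_c$, we obtain \eqref{strong} and \eqref{seg} for $z=z_c$, $A=\emptyset$ and $\lambda=c_0\sqrt\mu$. The proof of Lemma~\ref{lem:diag} uses only the segment bounds, so it applies here. From now on $z=z_c$ and $A=\emptyset$, and $K$ and $J$ are taken at $\mu=0$.

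Let $a=z_cr(0)\in[1,2]$. For a path $\gamma$ with $|\gamma|=n$ steps, put $W(\gamma)=(2d)^{-n}K(\gamma)/a$. Put $Q(\gamma)=a/2d$ if $n=1$, and $Q(\gamma)=a\sum_{\text{laces on }\gamma}J$ if $n\ge2$. Iterating \eqref{exp} gives
\begin{equation}\label{ren}
W(\gamma)=\sum_{0=n_0<n_1<\dots<n_k=n}\ \prod_{i=1}^kQ(\gamma[n_{i-1},n_i]).
\end{equation}
We call the paths $\gamma[n_{i-1},n_i]$ \emph{pieces}. Let $c_n$ and $q_n$ be the sums of $W$ and $Q$ over the $n$-step paths from $0$. Their generating functions satisfy $c(\zeta)(1-q(\zeta))=1$.

We have $e^{-(n+1)F}Z_{n+1}=ac_n$, and under $P_{n+1}$ the path $(S_{i+1}-S_1)_{0\le i\le n}$ has law $W/c_n$. It suffices to prove (D2) for this law.

Since $\chi(z_c)=\infty$, we have $\sum_nq_n=1$. By Lemma~\ref{lem:diag}(c), each of
\[
a,\qquad m_1=\sum_nnq_n,\qquad m_2=\sum_\gamma Q(\gamma)\|\gamma_{|\gamma|}\|_2^2
\]
equals $1+O(\bar u)$. Put $\sigma^2=m_2/m_1$.

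We use the following observation, also for tilted versions of $c$ and $q$. Suppose that $c(1-q)=1$ and $\sum_nn|q_n-\ind_{\{n=1\}}|\le\frac14$. Put $\vartheta=1-\sum_nq_n$ and $Y(\zeta)=\sum_{j\ge0}\zeta^j\sum_{n>j}q_n$, so that $1-q=\vartheta+(1-\zeta)Y$. In the $\ell^1$-norm of the coefficients, $\|Y-1\|\le\frac14$, and hence $\|1/Y-1\|\le\frac13$. Let $B_n$ be the partial sums of the coefficients of $1/Y$. Then
\begin{equation}\label{volt}
c_n=B_n-\vartheta\sum_{j=0}^nB_{n-j}c_j,\qquad|B_n-1|\le\tfrac13,\qquad B_n\to\frac1{\sum_jjq_j}.
\end{equation}
Without a tilt $\vartheta=0$, so $c_n=B_n\to1/m_1$. This proves (D1).

\step{2.\ The endpoint.} Tilt $W$ and $Q$ by $e^{i\xi\cdot(\gamma_{|\gamma|}-\gamma_0)/\sqrt n}$, and mark the tilted quantities with a hat. By isotropy and dominated convergence, $n\hat\vartheta\to m_2\|\xi\|_2^2/2d$ and $\|\hat Y-Y\|\to0$. The latter gives $\sup_j|\hat B_j-B_j|\to0$. Also $|\hat c_j|\le\frac43$. So, by \eqref{volt}, the numbers $y_j=\hat c_j-B_j+1/m_1$ satisfy
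\[
y_j=\frac1{m_1}-\frac{\sigma^2\|\xi\|_2^2}{2dn}\sum_{i\le j}y_i+o(1),\qquad\text{uniformly in }j\le n.
\]
By Gronwall's lemma,
\begin{equation}\label{clt}
\hat c_j\to m_1^{-1}e^{-t\sigma^2\|\xi\|_2^2/2d}\qquad\text{when }j/n\to t\in(0,1].
\end{equation}

\step{3.\ Finite-dimensional distributions.} Fix $0<t_1<\dots<t_k<1$, and consider the joint characteristic function of the $k+1$ rescaled increments. In \eqref{ren}, single out the pieces that contain the steps $\lfloor nt_i\rfloor$. Resum the other pieces into factors $W$.

A piece of length $l$ can contain a given step in $l$ ways, and $c_j\le\frac43$. So the terms in which some singled-out piece is longer than $R$ contribute at most $C_k\sum_{|\gamma|>R}|\gamma||Q(\gamma)|$. In the other terms, for large $n$, the $k$ pieces are distinct and their phases tend to $1$. Apply \eqref{clt} to the $k+1$ factors $W$, and then let $R\to\infty$. Each piece gives a factor $m_1$. After division by $c_n\to1/m_1$, the powers of $m_1$ cancel, and the characteristic function of the Brownian increments remains.

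\step{4.\ Tightness.} In this step the constants $C$ may depend on $d$. We claim that, for $m\ge1$ and $0\le s\le n-m$,
\begin{equation}\label{four}
\sum_{t=s+1}^{s+m}\ \sum_{|\gamma|=n}W(\gamma)\,|\gamma_t-\gamma_s|^4\le Cm^3 .
\end{equation}
Let $\mu=1/(10m)$ and $\lambda=c_0\sqrt\mu$. Let $\xi$ range over the $2d$ unit vectors of $\Z^d$ multiplied by $\lambda/2$. With $\Phi_\xi(s,t)=e^{\xi\cdot(\gamma_t-\gamma_s)-\mu(t-s)}$, we have $|\gamma_t-\gamma_s|^4\le Cm^2\sum_\xi\Phi_\xi(s,t)$.

By \eqref{seg}, a segment tilted by $\Phi_\xi$ obeys the same bound as an untilted one. So Lemma~\ref{lem:diag}(c) remains true when the tilt acts on the whole lace, or on one side of a marked time. Thus \eqref{volt} applies to the fully tilted sequences. Their $\vartheta$ is positive, because the tilted $c_j$ are positive and are summable by \eqref{strong}. Hence the tilted $c_j$ are at most $\frac43$.

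In \eqref{ren}, single out the pieces that contain the steps $s+1$ and $t$, resum the others, and take absolute values. When the two pieces are distinct, the bounds just obtained give at most $Cm^2$ for each $t$. When they coincide, the sum over $t$ is at most
\[
C\sum_\gamma|Q(\gamma)|\sum_{0\le i<j\le|\gamma|,\ j-i\le m}|\gamma_j-\gamma_i|^4 .
\]
In (H) this is bounded, by Lemma~\ref{lem:diag}(c). In (W), mark $i$ and $j$ at positions $y$ and $y'$, and insert the factor $2e^{-\mu(j-i)}\ge1$. By \eqref{seg} this produces a factor $e^{-\lambda|y-y'|/2}$, and
\[
|y-y'|^4e^{-\lambda|y-y'|/2}\le Cm^{7/4}\big(|y|^{1/2}+|y'|^{1/2}\big)e^{-\lambda|y-y'|/4}.
\]
Consider the term with $|y|^{1/2}$; the other is alike. By \eqref{3G}, the sum over $y'$ removes that mark at a cost $Cm^{(d-b)/2}$. What remains is at most $C\sum_y|y|^{1/2}\rho(y)^2<\infty$. Since $\frac74+\frac12(d-b)<3$, this proves \eqref{four}.

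Apply \eqref{four} to $\gamma$ and to its time reversal, and average over an intermediate time $t$. This shows that $\gamma_{s+m}-\gamma_s$ has fourth moment at most $Cm^2$. Kolmogorov's criterion gives tightness, and $\|\gamma_n\|_2^2/n$ is uniformly integrable. Together with Step 3, this proves (D2). \qed

\section{Estimates on the single-site partition function}\label{s:site}

We now check the hypotheses of Theorem~\ref{thm:gen} for the function \eqref{g}. Two remarks apply to both theorems.

First, if the inequality in (A2) holds with some $\tau<e^F$, then $\tau<r(0)$ automatically, because $e^F\le\sup_kr(k)\le\max\{r(0),\tau\}$.

Second, suppose that it holds with $\tau=1$ for all $\beta\le\beta_c(\delta)$. Then (A2)--(A3) hold for $\beta<\beta_c(\delta)$, and $r(0)\ge1$ at $\beta_c(\delta)$ by continuity. Once Theorem~\ref{thm:gen} applies below the curve, (D1) gives $Z_n\ge\frac12$ there. By continuity in $\beta$ at fixed $n$, this persists at $\beta_c(\delta)$. So (A3) also holds on the critical curve.

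\subsection{Gaussian charges}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Here $g(\ell)=(1+2\beta\ell)^{-1/2}\exp\big(\delta^2\ell/(2+4\beta\ell)\big)$. Put $a=1/(2\beta)$, $E=\delta^2/(8\beta^2)$ and $x=k+a$. Then
\[
\log r(k)=\frac{E-\psi(x)}{x(x+1)},\qquad\psi(x)=\tfrac12x(x+1)\log\Big(1+\frac1x\Big).
\]
Since $x\log(1+1/x)$ is increasing, $\psi$ is increasing and $\psi(a+1)-\psi(a)\ge\frac12\log2\ge\frac13$. So the positive part of $\log r(k)$ is non-increasing, which is the inequality in (A2) with $\tau=1$.

For $\beta\le\beta_c(\delta)$ we have $r(0)\ge1$, that is, $E\ge\psi(a)$. Hence
\[
\Delta:=\log\frac{r(0)}{r(1)}\ge\frac{\psi(a+1)-\psi(a)}{(a+1)(a+2)}\ge\frac1{3(a+1)(a+2)} .
\]
Write $\log(r(k)/r(k+1))=X_k-Y_k$, where
\[
X_k=\frac{2E}{x(x+1)(x+2)},\qquad Y_k=\tfrac12\log\Big(1+\frac1{x(x+2)}\Big)\le\frac1{2x(x+2)} .
\]
For $k\ge1$ we have $Y_k\le\frac32\Delta$ and $X_k\le X_1=\frac a{a+3}(\Delta+Y_0)\le\frac52\Delta$. Therefore $|u_k|\le\min\{1,\frac52\Delta\}$, while $u=1-e^{-\Delta}\ge\frac12\min\{1,\Delta\}$. So (A1) holds with $L=5$, and regime (H) applies with $d_0=d_0(5)$.
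\end{proof}

\subsection{General charges at small inverse temperature}

In this subsection, constants depend on the charge distribution and on $\delta_1$. Let $\Lambda=\log M$. For $k\in\N_0$, define $\theta=\theta_k\in(0,\delta]$ and $s=s_k>0$ by
\[
\theta+2\beta k\Lambda'(\theta)=\delta,\qquad s^{-2}=\frac1{2\beta}+k\Lambda''(\theta).
\]
Then $\theta\asymp\delta/(1+\beta k)$ and $s^2\asymp\beta/(1+\beta k)$. Put $\Delta_k=r(k+1)/r(k)-1$.

\begin{lemma}\label{lem:lap}
Let $e_\beta=0$ for aperiodic charges, and $e_\beta=e^{-c_1/\beta}$ with a suitable $c_1>0$ otherwise. Uniformly in $k$, $\delta\le\delta_1$ and small $\beta$,
\begin{align*}
\log r(k)&=\Lambda(\theta)-\tfrac12s^2+O\big(\sqrt\beta\,s(\theta+s)+e_\beta\big),\\
\Delta_k&=-\Lambda'(\theta)^2s^2+\tfrac12s^4+O\big(\sqrt\beta\,s^2(\theta+s)^2+e_\beta\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $\varphi(t)=M(\theta+it)/M(\theta)$ and $\Psi(t)=e^{-t^2/4\beta}(\varphi(t)e^{-it\Lambda'(\theta)})^k$. The identity
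\[
e^{\delta x-\beta x^2}=(4\pi\beta)^{-1/2}\int e^{(\theta+it-\delta)^2/4\beta}e^{(\theta+it)x}\,dt
\]
shows that $g(k+j)$ equals $M(\theta)^j\int\varphi^j\Psi\,dt$, up to a factor that does not depend on $j$. With $I_j=(2\pi s^2)^{-1/2}\int(\varphi-1)^j\Psi\,dt$, this gives
\begin{equation}\label{Ij}
r(k)=M(\theta)\Big(1+\frac{I_1}{I_0}\Big),\qquad\Delta_k=\frac{I_0I_2-I_1^2}{(I_0+I_1)^2}.
\end{equation}

Fix a small $t_0>0$. For $|t|\le t_0$, Taylor's formula and $k\le Cs^{-2}$ give
\[
|\Psi(t)-e^{-t^2/2s^2}|\le Cs^{-2}|t|^3e^{-t^2/4s^2},\qquad\varphi(t)-1=i\Lambda'(\theta)t-\tfrac12t^2+O(t^2(\theta+|t|)).
\]
This range therefore contributes $1$, $-\frac12s^2$ and $-\Lambda'(\theta)^2s^2+\frac34s^4$ to $I_0$, $I_1$ and $I_2$, with errors $O(s^{j+1}(\theta+s)^j)$.

For $|t|>t_0$, consider an interval of length $t_0$ on which $|\varphi|$ is maximal at $t_*$. Since $|\varphi|^2$ is a real characteristic function,
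\[
1-|\varphi(t-t_*)|^2\le2(1-|\varphi(t)|^2)+2(1-|\varphi(t_*)|^2)\le4(1-|\varphi(t)|^2).
\]
So $|\varphi(t)|\le e^{-c(t-t_*)^2}$, and the integral of $|\varphi|^k$ over the interval is at most $C(1+k)^{-1/2}\le Cs/\sqrt\beta$. Because of the factor $e^{-t^2/4\beta}$, the range $|t|>t_0$ contributes $O(e^{-c/\beta})$ to each $I_j$.

For aperiodic charges, let $\tilde t$ be the minimum of $1$ and the distance from $t$ to $\{\varphi=1\}$. Then $|\varphi(t)|\le e^{-c\tilde t^2}$ and $|\varphi(t)-1|\le C\tilde t(\theta+\tilde t)$, uniformly in $\theta\le\delta_1$. In the lattice case, uniformity follows from periodicity and compactness. In the other case it follows from $1-|\bbE e^{it\omega_1}|^2\le C(1-|\varphi(t)|^2)^{1/2}$, which is Cauchy--Schwarz for the change of measure. The contribution of $|t|>t_0$ to $I_j$ thus improves to $O(e^{-c/\beta}s^j(\theta+s)^j)$. Insert these estimates into \eqref{Ij}.
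\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Take $\beta_0$ small.

\step{1.\ Conditions (A2)--(A3).} We have $\Lambda(\theta)=\frac12\theta^2+O(\theta^3)$ and $\Lambda'(\theta)=\theta+O(\theta^2)$. If $\theta<\frac45s$, then Lemma~\ref{lem:lap} gives
\[
\log r(k+1)\le\log r(k)+\Delta_k\le-cs^2+Ce_\beta .
\]
If $\theta\ge\frac45s$, then $\Lambda'(\theta)\ge\frac34s$, and the lemma gives $\Delta_k\le-c\theta^2s^2+Ce_\beta$. For aperiodic charges this is the inequality in (A2) with $\tau=1$.

For general charges, suppose that $\theta\ge\frac45s$ and $\Delta_k>0$. Since $s^2\ge c\beta\theta$, we get $\theta^3\le Ce_\beta/\beta$, while $\log r(k+1)\le C(\theta^2+e_\beta)$. So the inequality in (A2) holds with $\log\tau=\frac12e_\beta^{1/2}$. In case (ii), with $c=c_1/2$, we have $\tau<e^F$.

\step{2.\ Conditions (A1) and (W).} In both cases $\beta\le\min\{\beta_0,\beta_c(\delta)\}$. Since $\beta_c(\delta)\sim\frac12\delta^2$, this implies $\beta\le\frac23\Lambda'(\delta)^2$. By Lemma~\ref{lem:lap},
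\[
u=-\Delta_0=2\beta(\Lambda'(\delta)^2-\beta)+O(\beta^{3/2}\delta^2)\asymp\beta\delta^2,\qquad|\Delta_k|\le Cu,\qquad\sqrt\beta\le Cu^{1/4}.
\]
As $\theta_k=\delta+O(\beta\delta k)$ and $s_k^2=2\beta+O(\beta^2k)$, the lemma also gives $|\Delta_k-\Delta_0|\le Cku\sqrt\beta$. Finally, $u_k=-\Delta_kr(k)/r(0)$ and $0\le1-r(k)/r(0)\le Cku$. Hence $|u_k|\le Lu$ and $|u_k-u|\le Lku^{5/4}$, with $L$ independent of $\delta$ and $\beta$. Regime (W) applies when $\beta_0$ is small enough.
\end{proof}

\appendix
\section{Random walk estimates}\label{app}

\begin{lemma}\label{lem:rw}
{\rm (i)} In both regimes, $h(x)h(y)\le h(x+y)$, $D*h\le h$, $D*\rho\le\rho$ and $H\le6\rho$. The function $h$ is non-increasing in each $|x_i|$, and $\|\phi\|_\infty^2\le C\cD(\phi)$ for $\phi\in\ell^2$.\\
{\rm (ii)} In {\rm(W)}, $\rho\asymp\jb\cdot^{-b}$, $\rho^2*\rho^2\le C\rho^2$, $\rho^2*\rho\le C\rho$ and $\rho*\rho\le C\jb\cdot^{d-2b}$. Hardy's inequality $\sum_x\jb x^{-2}\phi(x)^2\le C\cD(\phi)$ holds on $\ell^2$, and
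\begin{equation}\label{3G}
\rho(y-p)\rho(q-y)\le C\rho(q-p)\,[\rho(y-p)+\rho(q-y)].
\end{equation}
{\rm (iii)} In {\rm(H)}, $\jb\cdot^2\le Ch^{-\alpha}$, $\|h^{3/5}\|_2\le C$ and $\|\jb\cdot^2H\|_2^2\le C/d$. For $1\le k\le10$,
\[
\|H^{*k}\|_\infty\le C/d,\qquad\|D^6*\rho*H^{*(k-1)}\|_\infty\le C/d^3 .
\]
\end{lemma}

\begin{proof}
(i) The first claims follow from the Markov property and Jensen's inequality. The function $h$ is proportional to the Green function. The latter is a time integral of a product of one-dimensional continuous-time kernels, each non-increasing in $|x_i|$. The last inequality holds with $C=\sum_nD^n(0)$, which is bounded uniformly in $d$ by the estimate in (iii) below.

(ii) These are standard consequences of $h(x)\asymp\jb x^{2-d}$ and $b<d<2b$. See \cite[Chapter 4]{LL} for the Green function and \cite{HHS} for convolutions of powers. Hardy's inequality is classical for $d\ge3$.

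(iii) Split the coordinates into $m$ groups of nearly equal size, and add them up within each group. This maps $S$ to a symmetric nearest-neighbour walk on $\Z^m$ with step probabilities at least $1/4m$. Hence $\|D^n\|_\infty\le C_mn^{-m/2}$ for all $d\ge m$. Since $h(x)\le\sum_{n\ge|x|}D^n(x)$, the first claim follows. For each fixed $q>1$ and large $d$ we also get $\|h\|_q\le\sum_n\|D^n\|_\infty^{1-1/q}\le C_q$, which gives the second claim.

Define $H'$ like $H$, with $\rho'=h^{1-2\alpha}$ in place of $\rho$. Then $H\le H'$ and $\jb\cdot^2H\le CH'$. By Young's inequality, $\|\rho'^{*j}\|_2\le\|\rho'\|_{20/19}^j\le C$ for $j\le10$. Also $\|D^6\|_2^2=P(S_{12}=0)\le Cd^{-6}$, because a loop of twelve steps uses at most six coordinates. Each term in the expansion of $H'^{*k}$ is either a positive power of $D$, which is at most $1/2d$, or contains $D^6*\rho'$, in which case it is at most $Cd^{-3}$. The remaining claims follow.
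\end{proof}

\begin{lemma}\label{lem:grr}
For real numbers $(a_t)_{t\in I}$ indexed by a finite integer interval,
\[
\max_{s,t}(a_t-a_s)^2\le C\sum_{s<t}(t-s)^{-7/4}(a_t-a_s)^2 .
\]
\end{lemma}

\begin{proof}
Given $i\in I$, choose intervals $\{i\}=I_0\subset I_1\subset\dots\subset I_m=I$ with $|I_k|=\min\{2^k,|I|\}$. Let $\bar a_k$ be the average of $a$ over $I_k$. By Jensen's inequality,
\[
(\bar a_k-\bar a_{k-1})^2\le4^{1-k}\sum_{|t-s|<2^k}(a_t-a_s)^2 .
\]
By Cauchy--Schwarz, $(a_i-\bar a_m)^2\le C\sum_k2^{k/4}(\bar a_k-\bar a_{k-1})^2$. Perform the sum over $k$, and note that $\bar a_m$ does not depend on $i$.
\end{proof}

\end{document}
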